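\documentclass[letterpaper,onecolumn,pre]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\tf}{t_f}
\newcommand{\sm}{\Delta s_{\mathrm{m}}}
\newcommand{\ph}{\varphi}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Tubular entropy production along actual stochastic trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kappler and Adhikari showed that the medium entropy production along a smooth path is the limiting log-ratio of the probabilities to stay in thin tubes around the path and around its time reverse. A diffusing system never follows a smooth path. We prove that the relation holds along almost every trajectory that the system actually produces. The result covers overdamped Langevin dynamics in any dimension, with a state-dependent diffusion tensor and a time-dependent non-conservative force, and it uses ordinary Euclidean tubes. The limit is the Stratonovich work integral of stochastic thermodynamics. At tube radius $R$ the error is of order $R$, and this order cannot be improved. The initial condition matters: convergence holds for a uniform start in the tube and fails for a start at its center. For deterministic reference paths the relation holds at every H\"older exponent above $1/2$ and can fail at exponent $1/2$.
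\end{abstract}

\maketitle

\section{Introduction}

The irreversibility of a Markov process is quantified by comparing the weight of a history with that of the same history run backwards. Ikeda and Watanabe made this comparison with tubes around smooth curves \cite{IW}. In stochastic thermodynamics, the logarithm of the ratio of weights is the entropy produced in the medium \cite{MN,Seifert05,Seifert12}. For overdamped Langevin dynamics it equals a Stratonovich work integral divided by the temperature. Evaluating this integral requires knowledge of the force.

Kappler and Adhikari \cite{KA} gave a prescription that does not use the force. One measures the probabilities to stay within a distance $R$ of a reference path and of its reverse, and lets $R\to0$ in the log-ratio. For smooth paths and constant isotropic diffusivity they identified the limit through the Onsager--Machlup action. A sequel \cite{KA2} treats state-dependent diffusivity by perturbation theory around twice differentiable paths. It finds a finite limit in any dimension and evaluates it in one dimension. Rigorous Onsager--Machlup asymptotics extend to paths with square-integrable velocity \cite{SZ,LZe}. For smooth paths they have recently been obtained, with relative error $O(R)$, for degenerate multiplicative noise in tubes adapted to the diffusion tensor \cite{HZZ}.

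The reference paths in these works together form a set of probability zero. A trajectory of the process is nowhere differentiable and has infinite action, so the expansions do not apply to it. Andrieux \emph{et al.} \cite{Andrieux} did use recorded trajectories as references, in experiments on one-dimensional linear systems at a fixed sampling interval. In continuous time, the logarithm of the probability of a tube around a Brownian path is known up to $o(R^{-2})$ \cite{DL,Lv}, whereas the entropy production is a term of order one. Nor can one argue that ratios of small-ball probabilities always converge to a density, since this fails in infinite dimensions even for Gaussian measures \cite{Preiss}.

Here we prove that the tubular log-ratio converges to the medium entropy production along almost every trajectory, including for multiplicative noise, and we determine the order of the error. This relates the finite-radius quantity to both the single-trajectory and the ensemble entropy production, a question raised in Ref.~\cite{KA}. We also find the critical H\"older exponent for deterministic reference paths.

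Section~\ref{sec:results} gives the definitions, the theorems and the idea of their derivation. Section~\ref{sec:examples} shows by two examples that the theorems are sharp, and Sect.~\ref{sec:discussion} discusses their scope. The proofs of the theorems are in the appendices.

\section{Irreversibility via tubes around nondifferentiable paths}
\label{sec:results}

\subsection{Entropy production at finite tube radius}

We consider the It\^o equation in $\mathbb R^N$,
\begin{equation}
dX_t=\big[D(X_t)f(X_t,t)+(\nabla\!\cdot\! D)(X_t)\big]dt+\sqrt{2D(X_t)}\,dW_t ,
\qquad 0\le t\le\tf .
\label{eq:sde}
\end{equation}
Here $f=F/T$ is the force divided by the temperature, and the diffusion tensor $D$ is symmetric and positive definite. We assume that $D$ and $f$ are smooth and that $X$ does not explode. Any smooth drift can be written in this form, which is the thermodynamically consistent one for a state-dependent mobility $D/T$ \cite{LL}. The medium entropy production is the Stratonovich integral \cite{Seifert05,Seifert12}
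\begin{equation}
\sm[X]=\int_0^{\tf}f(X_t,t)\circ dX_t .
\label{eq:sm}
\end{equation}

For a continuous path $\ph$, let $P_R^{\ph}$ be the probability that a solution of Eq.~\eqref{eq:sde} stays at Euclidean distance less than $R$ from $\ph_t$ for all $t\le \tf$. Its initial point is taken \emph{uniformly distributed} in the ball of radius $R$ around $\ph_0$. Let $\tilde P_R^{\tilde\ph}$ be the same quantity for the reversed path $\tilde\ph_t=\ph_{\tf-t}$ and the reversed protocol $f(x,\tf-t)$. We define
\begin{equation}
\Sigma_R[\ph]=\ln\frac{P_R^{\ph}}{\tilde P_R^{\tilde\ph}} .
\label{eq:Sigma}
\end{equation}
Constructing the tubes requires neither $f$ nor $D$. In $\Sigma_R[X]$, one realization $X$ is held fixed as the reference path, and the two probabilities refer to independent runs of the system.

\subsection{Limit theorems for Langevin dynamics}

\begin{theorem}\label{thm:main}
Let $X$ solve Eq.~\eqref{eq:sde} with an arbitrary initial distribution.

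(a) For every $M$ there are constants $C,c>0$ such that, for all $a\ge0$ and $R^2\le\min(1,\tf)$,
\begin{equation}
\mathbb P\Big(\big|\Sigma_R[X]-\sm[X]\big|>aR,\ \max_t|X_t|\le M\Big)\le C\exp(-a^{c}).
\label{eq:tail}
\end{equation}
If $D$ and $f$ are spatially periodic, the restriction on $\max_t|X_t|$ can be dropped.

(b) With probability one, for every $\epsilon>0$,
\begin{equation}
\Sigma_R[X]=\sm[X]+O(R^{1-\epsilon})\qquad\text{as }R\to0 .
\end{equation}
\end{theorem}

For deterministic paths, set
\begin{equation}
n=\lceil \tf/R^2\rceil,\qquad h=\tf/n,\qquad t_k=kh,
\label{eq:grid}
\end{equation}
and let $\ph^h$ be the polygon that interpolates $\ph$ at the times $t_k$.

\begin{theorem}\label{thm:det}
If $\sup_{|t-s|\le\delta}|\ph_t-\ph_s|=o(\sqrt\delta)$ as $\delta\to0$, then
\begin{equation}
\Sigma_R[\ph]-\sm[\ph^h]\longrightarrow0\qquad\text{as }R\to0 .
\end{equation}
\end{theorem}

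The hypothesis holds if $\ph$ has square-integrable velocity, or if it is H\"older continuous with an exponent above $1/2$. In both cases $\sm[\ph^h]$ converges to the Riemann--Stieltjes integral $\int f(\ph_t,t)\cdot d\ph_t$ \cite{Young}. Theorem~\ref{thm:det} thus recovers the formula of Ref.~\cite{KA} and extends it to paths of infinite action. It also identifies the limit for state-dependent $D$ in every dimension. With the uniform initial condition, no boundary term appears.

\subsection{Origin of the result}

Closeness of two paths does not imply closeness of their work integrals. During a time $R^2$, a trajectory inside the tube and the reference path enclose an area of order $R^2$. There are of order $R^{-2}$ such time intervals. For a non-conservative force, the two work integrals could therefore differ by a quantity of order one, however thin the tube.

Two facts remove this discrepancy. First, a trajectory conditioned to stay in the tube loses its memory on the time scale $R^2$, even though the walls move irregularly. The work integral thus concentrates around its tube average, and this average is a sum of nearly local functionals of the reference path. Second, under the force-free dynamics these functionals are odd under time reversal, while the dynamics itself is reversible. They therefore add up like a martingale, to a total of order $R^2\sqrt{R^{-2}}=R$. The symmetry is exact for state-dependent $D$, so neither tube probability has to be computed.

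\subsection{Total entropy production and ensembles}

Suppose that the forward and backward experiments are prepared with positive, locally Lipschitz densities $p_0$ and $p_f$. On a ball of radius $R$ these are constant up to a factor $1+O(R)$. By Theorem~\ref{thm:main}, the log-ratio of the probabilities that a forward run follows $X$ and that a backward run follows $\tilde X$ converges almost surely to
\begin{equation}
\sm[X]+\ln\frac{p_0(X_0)}{p_f(X_{\tf})} .
\end{equation}
If $p_f$ is the final density of the forward process, this is the total entropy production \cite{Seifert05}. In particular, runs taken from a steady state need no special preparation.

For periodic coefficients, Eq.~\eqref{eq:tail} gives $\mathbb E|\Sigma_R-\sm|^p=O(R^p)$ for every $p\ge1$. The ensemble mean of $\Sigma_R$ is then within $O(R)$ of the mean medium entropy production. Its distribution is within $O(R)$ of that of $\sm$ in every Wasserstein distance of finite order.

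\section{Two non-equilibrium examples}
\label{sec:examples}

\subsection{Constant force: error and initial condition}

Let $\Sigma_R^{\mathrm{c}}$ denote the log-ratio obtained when all runs start at the center of the respective tube.

\begin{proposition}\label{prop:sharp}
Let $N=1$, $D=1$, and let $f=\kappa$ be a nonzero constant. Then, for every $a>0$,
\begin{equation}
\liminf_{R\to0}\mathbb P\big(|\Sigma_R[X]-\sm[X]|\ge|\kappa|R/2\big)>0,
\qquad
\liminf_{R\to0}\mathbb P\big(\Sigma^{\mathrm c}_R[X]-\sm[X]<-a\big)>0 .
\end{equation}
\end{proposition}

\begin{proof}
Call the reference trajectory $\ph$, and let $Y_t$ be the position relative to $\ph_t$ of an independent free diffusion. Let $g(y)$ be its probability to stay in the tube given $Y_0=y$, and let $\tilde g$ be the same function for $\tilde\ph$. Reversibility gives $\int g=\int\tilde g$. The work along a path in the tube exceeds $\sm[\ph]$ by $\kappa(Y_{\tf}-Y_0)=O(R)$. The Girsanov formula, Eq.~\eqref{eq:girsanov} with constant $V_\theta$, therefore gives
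\begin{equation}
\Sigma_R-\sm=\kappa\langle Y_{\tf}-Y_0\rangle+O(R^2),
\qquad
\Sigma^{\mathrm c}_R-\sm=\ln\frac{g(0)}{\tilde g(0)}+O(R).
\label{eq:1d}
\end{equation}
In the average, $Y_0$ and $Y_{\tf}$ have densities proportional to $g$ and $\tilde g$.

Measure lengths in units of $R$ and times in units of $R^2$. Let $A_\epsilon$ be the event that $\ph_t-\ph_0\in(-0.05,1.6)$ for $t\le\epsilon$, that $\ph_\epsilon-\ph_0>1.5$, and that $[\epsilon,\epsilon+1]$ is a good block in the sense of App.~\ref{app:reduction}. For fixed $\epsilon$, its probability stays bounded below as $R\to0$.

On $A_\epsilon$, Lemma~\ref{lem:kernel}(ii) shows that $g(y)$ is, up to normalization and factors bounded above and below, the expectation of the bounded function $u$ over paths that survive until time $\epsilon$. For $y\in(0.7,0.9)$, a particle that moves by less than $0.04$ survives and ends at least $0.06$ from the wall, where $u\ge c$. For $y\le0.4$, survival requires a displacement above $0.1$ within time $\epsilon$. Hence
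\begin{equation}
\sup_{y\le0.4}g(y)\le\delta(\epsilon)\int g,
\label{eq:gsmall}
\end{equation}
where $\delta(\epsilon)\to0$ as $\epsilon\to0$, uniformly in $R$.

For small $\epsilon$ this yields $\langle Y_0\rangle\ge1/3$. The same event for $-\tilde\ph$ is independent of $A_\epsilon$ when $R$ is small, and yields $\langle Y_{\tf}\rangle\le-1/3$. This proves the first claim. For the second, intersect $A_\epsilon$ with the event that the last block is good. Then $\tilde g(0)\ge c\int\tilde g$ by Lemma~\ref{lem:kernel}(ii), so $g(0)/\tilde g(0)\le\delta(\epsilon)/c$, which is arbitrarily small.
\end{proof}

The order $R$ in Theorem~\ref{thm:main}(a) is therefore optimal. Two devices used for smooth paths in Ref.~\cite{KA} do not carry over to recorded trajectories. The error is not of order $R^2$, so a quadratic extrapolation is not justified. Starting at the tube center produces an error that does not vanish as $R\to0$.

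\subsection{Shear force: the critical H\"older exponent}

We now take the two-dimensional model of Ref.~\cite{KA}, with $D=1$, $\tf=1$ and $f=\kappa\,(x_2,0)$. As reference path we use a lacunary series, of a type familiar from the theory of Young integrals \cite{Young},
\begin{equation}
\ph_t=\sum_{j\ge1}\frac{1}{\sqrt{j\,2^{j}}}
\begin{pmatrix}\cos(2\pi2^jt)\\-\sin(2\pi2^jt)\end{pmatrix}.
\label{eq:lacunary}
\end{equation}

\begin{proposition}
The path \eqref{eq:lacunary} is H\"older continuous with exponent $1/2$, and $\Sigma_R[\ph]=\pi\kappa\ln\ln(1/R)+O(1)$.
\end{proposition}

\begin{proof}
We have $|\ph_{t+\delta}-\ph_t|\le\sum_j(j2^j)^{-1/2}\min(2,2\pi2^j\delta)=o(\sqrt\delta)$, so Theorem~\ref{thm:det} applies. Let $\ph^{(J)}$ be the sum of the first $J$ terms, where $2^J\le n<2^{J+1}$. It is within $o(\sqrt h)$ of $\ph^h$, and on each interval $[t_{k-1},t_k]$ both curves have length $o(\sqrt h)$. Joining them at the times $t_k$ gives $n$ loops, each with circulation $o(h)$. Thus $\sm[\ph^h]=\sm[\ph^{(J)}]+o(1)$. Orthogonality of the Fourier modes gives $\sm[\ph^{(J)}]=\pi\kappa\sum_{j\le J}1/j$.
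\end{proof}

Typical trajectories are not even H\"older continuous with exponent $1/2$. Theorem~\ref{thm:main} therefore cannot follow from their modulus of continuity alone.

\section{Discussion}
\label{sec:discussion}

The tubular definition of Ref.~\cite{KA} and the Stratonovich formula of stochastic thermodynamics agree on a set of trajectories of full probability. The entropy produced in an individual run is thus determined by sojourn probabilities alone. One does not need to smooth the trajectory, estimate the force or the diffusion tensor, or choose a convention for stochastic integration.

The theorems concern exact sojourn probabilities under continuous observation. They do not bound the number of runs needed to estimate these probabilities, which are very small and call for a method such as the cloning algorithm of Ref.~\cite{KA}. The constants depend on $\tf$ and on the coefficients, and we have not optimized them. The proof also requires a nondegenerate diffusion tensor without explicit time dependence. Underdamped dynamics and field theories are not covered.

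\appendix

\section{Reduction to the force-free dynamics}
\label{app:reduction}

\emph{Conventions.} If $\max|\ph|\le M$ and $R\le1$, then $\Sigma_R[\ph]$ depends only on the coefficients in $|x|\le M+1$. The same is true of the law of $X$ on the event $\max|X|\le M$. We may therefore assume that $D$ and $f$ are spatially periodic. The general case of Theorem~\ref{thm:main}(b) follows by letting $M\to\infty$.

We write $S=\sm$ and assume $R^2\le\min(1,\tf)$, so that $R^2/2\le h\le R^2$. From now on $\ph$ denotes the reference path and $X$ a path in the tube. Constants $C,c>0$ may change from line to line and depend only on the coefficients and $\tf$.

\emph{Change of measure.} Let $Q_x$ be the law of Eq.~\eqref{eq:sde} with $f=0$, started at $x$. Its generator $\nabla\cdot D\nabla$ is symmetric, so $Q=\int dx\,Q_x$ is invariant under time reversal. For $|\theta|\le1/2$, let $P^\theta_x$ be the law with $f$ replaced by $2\theta f$. Girsanov's theorem gives
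\begin{equation}
\frac{dP^\theta_x}{dQ_x}=\exp\Big(\theta S-\int_0^{\tf}V_\theta(X_t,t)\,dt\Big),
\qquad V_\theta=\theta^2f\cdot Df+\theta\,\nabla\!\cdot\!(Df).
\label{eq:girsanov}
\end{equation}
Reversing both path and protocol changes the sign of $S$ and preserves $\int V_{1/2}\,dt$. The latter varies by $O(R)$ within the tube. Hence, uniformly in $\ph$,
\begin{equation}
\Sigma_R[\ph]=\ln\frac{Z_R(1/2)}{Z_R(-1/2)}+O(R),
\qquad Z_R(\theta)=\int_{\text{tube}}e^{\theta S}\,dQ .
\label{eq:Z}
\end{equation}
We call $1_{\text{tube}}\,e^{\theta S}dQ/Z_R(\theta)$ the \emph{tube measure} and denote its averages by $\langle\cdot\rangle_\theta$. Taylor's formula for $\ln Z_R$ gives
\begin{equation}
\big|\Sigma_R[\ph]-\langle S\rangle_0\big|\le CR+\sup_{|\theta|\le1/2}\Var_\theta(S).
\label{eq:taylor}
\end{equation}

\emph{Blocks.} Block $k$ is the interval $I_k=[t_{k-1},t_k]$. We measure the roughness of $\ph$ on it by
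\begin{equation}
\Lambda_k=1+h^{-1/6}\sup_{s\ne t\in I_k}\frac{|\ph_t-\ph_s|}{|t-s|^{1/3}} .
\end{equation}
If $\ph$ has law $Q_x$, the Burkholder--Davis--Gundy inequality and Kolmogorov's continuity criterion show that $\Lambda_k$ has $L^p$ norm at most $Cp^{C}$, also conditionally on the past. We fix $\Lambda_*\ge2$ so that the conditional probability of $\Lambda_k>\Lambda_*$ is at most $1/2$. A block is \emph{good} if $\Lambda_k\le\Lambda_*$, and \emph{bad} otherwise.

Let $G(j,k)$ be the number of good blocks strictly between $j$ and $k$. Let $J_k$ consist of block $k$ and the maximal runs of bad blocks adjacent to it on either side, and put
\begin{equation}
\Gamma_k=\sum_{j\in J_k}\Lambda_j^6,\qquad \bar\Gamma=\frac1n\sum_{k=1}^n\Gamma_k .
\end{equation}
These quantities depend on $R$ only through $n$.

\emph{Loops.} For a static periodic vector field $g$, let $\xi_k[g]$ be its Stratonovich integral around the following loop: along $X$ during $I_k$, and then along the straight segments $X_{t_k}\to\ph_{t_k}\to\ph_{t_{k-1}}\to X_{t_{k-1}}$. It is linear in $g$ and changes sign when $X$ and $\ph$ are both reversed. We only use $g=f(\cdot,t)$ and $g=\partial_tf(\cdot,t)$, which have uniformly bounded $C^1$ norms.

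With $f_k=f(\cdot,t_k)$ we have, inside the tube,
\begin{equation}
S[X]=S[\ph^h]+\sum_k\xi_k[f_k]+\sum_k\rho_k+O(R\bar\Gamma),
\qquad \rho_k=\int_{I_k}(f-f_k)\circ dX .
\label{eq:loops}
\end{equation}
Indeed, the two outer segments joining $X$ to $\ph$ contribute $O(R)$. Each inner one is traversed twice and cancels up to $O(hR)$. Replacing $f_k$ by $f$ on the $k$th edge of the polygon costs $O(hR\Lambda_k)$.

\section{Propagator in a rough tube}
\label{app:kernel}

In this appendix lengths are measured in units of $R$ and times in units of $h/3$. The tube has radius $1$ and a block has duration $3$. The generator of $P^\theta$ is a divergence-form operator plus a drift, with ellipticity and drift bounds independent of $R$ and $\theta$.

By Aronson's theorem \cite{Aronson}, its transition density over a time $\delta\le3$ is bounded above and below by expressions of the form $C_1\delta^{-N/2}e^{-C_2|x-y|^2/\delta}$. We use two standard consequences.
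\begin{itemize}
\item[(H1)] The probability to lie, after a time $\delta\le3$, in a given spherical shell of thickness $d$ is at most $Cd/\sqrt\delta$.
\item[(H2)] For $r\le1$, $\delta\le r^2$ and $|y-x|\le r/4$, the density to go from $x$ to $y$ in time $\delta$, without leaving the ball of radius $r/2$ around $x$, is at least $cr^{-N}e^{-Cr^2/\delta}$.
\end{itemize}
The first follows by integrating the upper bound. The second is the local form of the lower bound \cite{Aronson,FS}.

The \emph{depth} of $x$ at time $t$ is $1-|x-\ph_t|$, and the \emph{core} is the set of points of depth above $1/2$. Let $K(s,x;t,y)$ be the propagator of the force-free process, weighted by $e^{\theta S}$ and killed on leaving the tube. Let $K_k(x,y)$ be the propagator across block $k$.

By Eq.~\eqref{eq:girsanov}, $K$ agrees with the killed transition density of $P^\theta$ up to factors bounded above and below. Exchanging its two endpoints amounts to reversing the path, the protocol and the sign of $\theta$. In particular, the integral of $K$ over either endpoint is at most $C$.

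\begin{lemma}\label{lem:kernel}
(i) If $x$ and $y$ lie in the cores at the two ends of block $k$, then $K_k(x,y)\ge e^{-C\Lambda_k^6}$.

(ii) If block $k$ is good, there are functions $u$ and $v$ such that, for all $x$ and $y$ in the respective cross sections,
\begin{equation}
c\,u(x)v(y)\le K_k(x,y)\le C\,u(x)v(y).
\label{eq:factor}
\end{equation}
Both functions are at most $1$, and at least $e^{-C/d}$ at depth $d$.
\end{lemma}

Part (ii) is a parabolic boundary Harnack inequality. We prove it by the box argument of Bass and Burdzy \cite{BB}.

\begin{proof}
Write $\Lambda=\Lambda_k$ and $Y=X-\ph$, and let $[0,1]$ be one third of the block.

\emph{Escape from the wall.} We claim that, for $s\le1/2$, $x$ of depth at least $d$, and $y$ in the core,
\begin{equation}
K(s,x;1,y)\ge e^{-C\Lambda^6/d}.
\label{eq:escape}
\end{equation}
Suppose that the depth is at least $r$, where $r\le1/2$, and let $\delta\le(r/16\Lambda)^3$. During a time $\delta$ the center moves by at most $r/16$, so the ball in (H2) stays inside the tube. Every displacement of $Y$ of length at most $r/8$ then has killed density at least $cr^{-N}e^{-Cr^2/\delta}$.

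While the current depth $r$ is at most $1/2$, take $\delta=(r/16\Lambda)^3$. One step raises the depth to at least $17r/16$ with probability at least $e^{-C\Lambda^3/r}$. The depths grow geometrically. The core is therefore reached within a total time less than $1/4$, with probability at least $e^{-C\Lambda^3/d}$.

Divide the remaining time, which lies in $[1/4,1]$, into $m=\lceil(32\Lambda)^3\rceil$ equal steps, and take $r=1/2$. Require $Y$ to pass, inside the core, within $1/64$ of equally spaced points on the segment to its target. Each step contributes a factor at least $e^{-Cm}$. This proves Eq.~\eqref{eq:escape}. Applying it to the three thirds of the block proves (i).

\emph{Survivors reach the core.} Now let $\Lambda\le\Lambda_*$. Let $u(x)$ be the $P^\theta_x$-probability to survive on $[0,1]$, and let $u_{\rm core}(x)$ be the probability to survive and end in the core. We show that $u\le Cu_{\rm core}$.

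For $i\ge1$ put $s_i=2^{-1-i/2}$. Let $E_i$ be the event that the depth is at least $2^{-i}$ at some time in $[0,s_i]$ before the path is killed. For large $i$ this event is certain. The strong Markov property and Eq.~\eqref{eq:escape} give
\[
P^\theta_x(E_i)\le e^{C2^i}u_{\rm core}(x).
\]
A surviving path in $E_{i+1}\setminus E_i$ has depth below $2^{-i}$ throughout $[s_{i+1},s_i]$. Apply (H1) at times spaced by $C4^{-i}$, with $C$ so large that each application gives a factor $1/2$. Given the history up to $s_{i+1}$, this confinement has probability at most $2e^{-c2^{3i/2}}$. Classifying the surviving paths by the smallest $i$ for which $E_i$ occurs, we obtain
\[
u(x)\le u_{\rm core}(x)\Big(e^{2C}+\sum_{i\ge1}2\,e^{C2^{i+1}-c2^{3i/2}}\Big)\le C'u_{\rm core}(x).
\]

\emph{Factorization.} Define $v$ in the same way from the last third of the block, run backwards. The propagator across the middle third is at most $C$ everywhere, and at least $c$ from core to core. Composing the three propagators gives $c\,u_{\rm core}v_{\rm core}\le K_k\le Cuv$, and hence Eq.~\eqref{eq:factor}. The lower bounds on $u$ and $v$ follow from Eq.~\eqref{eq:escape}.
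\end{proof}

\section{Loss of memory in the tubular ensemble}
\label{app:mixing}

A \emph{window} is an interval of blocks. Its tube measure is defined as in App.~\ref{app:reduction}, using only the times in the window.

\begin{lemma}\label{lem:mix}
There is a constant $\lambda\in(0,1)$ such that the following hold for the tube measure of any window containing the blocks concerned, and for all $|\theta|\le1/2$.

(i) The law of $X$ on block $k$ has density at most $e^{C\Gamma_k}$ with respect to $P^\theta$ started uniformly in the cross section at time $t_{k-1}$.

(ii) $\langle\xi_k^2\rangle^{1/2}\le CR^2\Gamma_k$ and $\langle\rho_k^2\rangle^{1/2}\le CR^3\Gamma_k$.

(iii) For $j<k$, the correlation coefficient between a function of the path up to block $j$ and a function of the path from block $k$ onwards is at most $\lambda^{G(j,k)}$ in modulus.

(iv) Let $J\subset J'$ be windows containing $k$. Let $G_-$ and $G_+$ count the good blocks of $J$ before and after $k$. Then
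\begin{equation}
\big|\langle\xi_k\rangle_{J'}-\langle\xi_k\rangle_{J}\big|\le CR^2\Gamma_k\big(\lambda^{G_-}+\lambda^{G_+}\big).
\end{equation}
\end{lemma}

\begin{proof}
(i) We use the units of App.~\ref{app:kernel}. Integrating out the blocks outside $J_k$ leaves weights $\Phi_-$ and $\Phi_+$ at the two ends of $J_k$. At an end of the window the weight is $1$; this is where the uniform initial condition enters. Otherwise the adjacent block is good, and by Eq.~\eqref{eq:factor} the weight is comparable to a multiple of its $v$ or $u$.

We may thus normalize $\Phi_\pm$ to be at most $C$ everywhere and at least $c$ in the core. By Lemma~\ref{lem:kernel}(i), the total weight is then at least $e^{-C\Gamma_k}$. Integrating out each block of $J_k$ other than $k$ gives a factor at most $C$, and there are fewer than $\Gamma_k$ such blocks.

(ii) Subtracting the constant $g(\ph_{t_{k-1}})$ from $g$ does not change $\xi_k[g]$. The integrand is then at most $CR\Lambda_k$ on the loop, so the straight segments contribute at most $CR^2\Lambda_k^2$. Under $P^\theta$, the integral along $X$, stopped on leaving the tube, is a term $O(R^2)$ plus a martingale with quadratic variation at most $\sigma^2=CR^4\Lambda_k^2$.

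This martingale exceeds $a$ in modulus with $P^\theta$-probability at most $2e^{-a^2/2\sigma^2}$. By (i), the probability in the tube measure is at most $\min(1,2e^{C\Gamma_k-a^2/2\sigma^2})$. Its second moment is therefore at most $C\sigma^2\Gamma_k$. Since $\Lambda_k^6\le\Gamma_k$, the bound on $\xi_k$ follows. The same argument applies to $\rho_k$, with $\sigma^2=Ch^3$ and a remainder $O(h^2)$.

(iii) The tube measure is Markovian. Its transition density across block $i$ is proportional to $K_i(x,y)\Phi(y)$, where $\Phi$ is the weight of the future. For a good block, Eq.~\eqref{eq:factor} shows that this kernel has the form $\Pi=\epsilon\nu+(1-\epsilon)\Pi'$. Here $\epsilon\in(0,1)$ is a constant, $\nu$ is a probability measure independent of $x$, and $\Pi'$ is a Markov kernel.

For a centered function $\psi$ of the final point, Jensen's inequality gives
\[
\Var(\Pi\psi)=(1-\epsilon)^2\Var(\Pi'\psi)\le(1-\epsilon)^2\langle\Pi'\psi^2\rangle\le(1-\epsilon)\Var\psi .
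\]
A bad block does not increase the variance. The claim follows with $\lambda=\sqrt{1-\epsilon}$.

(iv) If $G_-$ or $G_+$ vanishes, use (ii). Otherwise consider the blocks strictly between the two outermost good blocks of $J$. By Eq.~\eqref{eq:factor}, the tube measure of $J'$ has density $w_-w_+$ there with respect to that of $J$. The factors $w_\pm$ are functions of the two end positions and satisfy $c\le w_\pm\le C$.

Let $\bar w_\pm$ be their conditional expectations given the path on block $k$. By the Markov property,
\[
\langle\xi_k\rangle_{J'}-\langle\xi_k\rangle_J=\Cov_J(\xi_k,w_-w_+)=\Cov_J(\xi_k,\bar w_-\bar w_+).
\]
By (iii), $\bar w_\pm$ has standard deviation at most $C\lambda^{G_\pm-1}$. Both factors are bounded, so their product has standard deviation at most $C(\lambda^{G_-}+\lambda^{G_+})$. The Cauchy--Schwarz inequality and (ii) complete the proof.
\end{proof}

Write $\bar\xi_k[g]=\langle\xi_k[g]\rangle_0$ for the average over the full tube. Insert Eq.~\eqref{eq:loops} into Eq.~\eqref{eq:taylor} and use parts (ii) and (iii). For every path with finite $\Lambda_k$, this gives
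\begin{equation}
\Big|\Sigma_R[\ph]-S[\ph^h]-\sum_k\bar\xi_k[f_k]\Big|
\le C\Big(R\bar\Gamma+R^2\bar\Gamma^2+R^4\sum_{j,k}\Gamma_j\Gamma_k\lambda^{G(j,k)}\Big).
\label{eq:master}
\end{equation}

For $\ell<k\le n-\ell$, let $\bar\xi_k^{\,\ell}[g]$ be the average of $\xi_k[g]$ in the window $[k-\ell,k+\ell]$ at $\theta=0$. It is a functional of $\ph$ on that window, and it is the same functional for every $k$. Since $Q$ is invariant under time reversal, $\bar\xi_k^{\,\ell}[g]$ \emph{changes sign when $\ph$ is reversed on the window}.

\section{Proof of Theorem \ref{thm:main}(a)}
\label{app:rate}

Let $\ph$ have law $Q_x$, and let $\|\cdot\|_p$ be the $L^p$ norm, with $p\ge2N$. We write $C_p$ for any constant bounded by $Cp^C$, uniformly in $x$.

A block $j$ belongs to $J_k$ with probability at most $2^{-|j-k|}$. If $G$ counts the good blocks among $\ell$ given ones, then $\mathbb E\lambda^{pG}\le[(1+\lambda)/2]^\ell$. Hence
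\begin{equation}
\|\Gamma_k\|_p\le\sum_j\|\Lambda_j^6\|_{2p}\,2^{-|j-k|/2p}\le C_p,
\qquad \|\lambda^G\|_p\le e^{-c\ell/p}.
\label{eq:moments}
\end{equation}
By H\"older's inequality, the right-hand side of Eq.~\eqref{eq:master} has norm at most $C_pR$.

The remaining terms are controlled by the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. Antisymmetric functionals of reversible processes are also the subject of Ref.~\cite{DFGW}.

\begin{lemma}\label{lem:odd}
Let $\chi$ be a functional of a path segment of duration $H\in[h,\tf]$. Suppose that it is invariant under translation by the periods, is odd under time reversal, and satisfies $\|\chi\|_p\le A$ for every starting point. Then the sum of $\chi$ over any string of adjacent segments of $\ph$ in $[0,\tf]$ has norm at most $C_pA/R$.
\end{lemma}

\begin{proof}
First start $\ph$ uniformly on the period cell, so that it is stationary and reversible on the torus. Let $\chi_1,\dots,\chi_m$ be the values on the segments and $y_0,\dots,y_m$ their endpoints. Put $b(y)=\int\chi\,dQ_y$, so that $|b|\le A$. Then
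\[
2\sum_i\chi_i=\sum_i\big[\chi_i-b(y_{i-1})\big]+\sum_i\big[\chi_i+b(y_i)\big]+b(y_0)-b(y_m).
\]
The first sum on the right is a martingale. The second is a martingale in reversed time, by reversibility and oddness. Burkholder's inequality bounds the norm by $C_pA\sqrt m$.

Now start at $x$, and number the segments $0,1,2,\dots$. Segment $0$ contributes at most $A$. The group of segments $2^j\le i<2^{j+1}$ begins no earlier than time $2^jH$, when the density on the torus is at most $C(2^jH)^{-N/2}$. Its contribution is at most
\[
C_pA\,2^{j/2}(2^jH)^{-N/2p}=C_pAH^{-1/2}(2^jH)^{1/2-N/2p}.
\]
The last exponent is at least $1/4$, so the sum over $2^jH\le\tf$ is at most $C_pAH^{-1/2}\le C_pA/R$.
\end{proof}

Fix $g$ and put $\ell_k=\min(k-1,n-k)$. With $\bar\xi_k^{\,-1}=0$, write
\[
\bar\xi_k=\sum_{\ell=0}^{\ell_k}\big(\bar\xi_k^{\,\ell}-\bar\xi_k^{\,\ell-1}\big)+\big(\bar\xi_k-\bar\xi_k^{\,\ell_k}\big).
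\]
By Lemma~\ref{lem:mix} and Eq.~\eqref{eq:moments}, the last term has norm at most $C_pR^2e^{-c\ell_k/p}$. These bounds sum over $k$ to at most $C_pR^2$.

The term with index $\ell$ is an odd functional of a window of $2\ell+1$ blocks, with norm at most $C_pR^2e^{-c\ell/p}$. Split the values of $k$ into residue classes modulo $2\ell+1$. The windows within one class are adjacent, so Lemma~\ref{lem:odd} applies. For every $k_0$ we obtain
\begin{equation}
\Big\|\sum_{k\ge k_0}\bar\xi_k[g]\Big\|_p\le C_pR^2+\sum_{\ell\ge0}(2\ell+1)\,C_pR\,e^{-c\ell/p}\le C_pR .
\label{eq:partial}
\end{equation}
Since $f_k=f(\cdot,0)+\int_0^{t_k}\partial_sf(\cdot,s)\,ds$, linearity gives
\begin{equation}
\sum_k\bar\xi_k[f_k]=\sum_k\bar\xi_k[f(\cdot,0)]+\int_0^{\tf}ds\sum_{k:\,t_k\ge s}\bar\xi_k[\partial_sf(\cdot,s)].
\label{eq:abel}
\end{equation}
By Eq.~\eqref{eq:partial}, this has norm at most $C_pR$.

It remains to compare $S[\ph^h]$ with $S[\ph]$. Let $\zeta_k[g]$ be the value of $\xi_k[g]$ at $X=\ph$. It is an odd functional of one block. After subtracting a constant from $g$ as above, the Burkholder--Davis--Gundy inequality gives $\|\zeta_k\|_p\le C_ph$. The difference $S[\ph]-S[\ph^h]$ equals $\sum_k\zeta_k[f_k]$ up to $n$ terms of norm at most $C_ph^{3/2}$. Lemma~\ref{lem:odd} and the analog of Eq.~\eqref{eq:abel} bound its norm by $C_pR$.

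Altogether,
\begin{equation}
\big\|\Sigma_R[\ph]-S[\ph]\big\|_p\le Cp^CR .
\label{eq:Lp}
\end{equation}
The density \eqref{eq:girsanov} has a second moment that is bounded uniformly in $x$. By the Cauchy--Schwarz inequality, Eq.~\eqref{eq:Lp} therefore also holds when $\ph$ solves Eq.~\eqref{eq:sde} with any initial distribution. For large $a$, Markov's inequality with $Cp^C=a/e$ bounds the probability in Eq.~\eqref{eq:tail} by $e^{-p}$. Adjusting the constants gives Eq.~\eqref{eq:tail}. \qed

\section{Proof of Theorem \ref{thm:main}(b)}
\label{app:as}

By Eq.~\eqref{eq:girsanov} it suffices to take $\ph$ with law $Q_x$. We continue it beyond $\tf$ where needed.

\emph{Reduction to a grid of radii.} By Eq.~\eqref{eq:moments} and the Borel--Cantelli lemma, there is an integer $\gamma\ge1$ such that almost surely $\max_k\Gamma_k\le(\ln n)^\gamma$ for all large $n$.

For $2^{-q-1}\le R\le2^{-q}$, set $\eta=2^{-q^{\gamma+1}}$. Cover this range by the $O(1/\eta)$ radii $2^{-q}(1-\eta)^j$. Equation~\eqref{eq:Lp} gives the tail bound \eqref{eq:tail} under $Q_x$, which we use with $a=R^{-\epsilon}$. By Borel--Cantelli, the error is almost surely at most $R^{1-\epsilon}$ at all these radii once $q$ is large.

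The function $Z_R(\theta)$ increases with $R$. In view of Eq.~\eqref{eq:Z}, it remains to show that almost surely, for all small $R$,
\begin{equation}
Z_{(1-\eta)R}(\theta)\ge(1-R)\,Z_R(\theta).
\label{eq:cont}
\end{equation}
The ratio $Z_{(1-\eta)R}/Z_R$ is the probability, in the tube measure, that the depth always exceeds $\eta$. We shall prove that, for every block $k$ and a uniform start in its initial cross section,
\begin{equation}
P^\theta\big(\text{survive block $k$ and reach depth}\le\eta\text{ during it}\big)\le C\eta^c .
\label{eq:touch}
\end{equation}
By Lemma~\ref{lem:mix}(i) this implies Eq.~\eqref{eq:cont}, because $ne^{C(\ln n)^\gamma}\eta^c=o(R)$.

\emph{A square-root law.} We need a variant of the law that Krylov used for the heat equation with a Brownian boundary \cite{Krylov}. Let $\omega_i(t)$ be $2^i$ times the diameter of $\ph$ on $[t,t+4^{-i}]$. We claim that there is a constant $L$ such that almost surely, for all large $m$,
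\begin{equation}
\sum_{i=1}^m\omega_i(t)\le Lm\qquad\text{for all }t\le\tf .
\label{eq:sqrt}
\end{equation}
For $i<m$, let $\omega_i'$ be $2^i$ times the diameter on $[t+4^{-i-1},t+4^{-i}]$, and let $\omega_m'=\omega_m$. Then $\omega_i\le\omega_i'+\omega_{i+1}/2$, so $\sum\omega_i\le2\sum\omega_i'$. The $\omega_i'$ refer to nonoverlapping intervals and have bounded conditional exponential moments. Thus $\mathbb E\exp(\sum\omega_i)\le C^m$.

For large $L$ and fixed $t$, the sum therefore exceeds $Lm/2$ with probability at most $8^{-m}$. Borel--Cantelli gives the bound $Lm/2$ for all $t\in4^{-m}\mathbb Z\cap[0,\tf+1]$. For $t$ between neighboring grid points $t'$ and $t''$ we have $\omega_i(t)\le\omega_i(t')+\omega_i(t'')$, which proves Eq.~\eqref{eq:sqrt}.

\emph{Late approach to the wall.} Let $t$ be the first time in block $k$ at which the depth is at most $\eta$. Suppose that $t>t_k-\eta h$. During $[t_k-\eta h,t_k]$ the center moves by at most $\Lambda_k\eta^{1/3}R$, which is below $\eta^{1/4}R$ for large $q$. By Doob's inequality, $X$ moves by more than $\eta^{1/4}R$ with probability at most $C\eta^{1/2}$. Otherwise the depth at time $t_k-\eta h$ is at most $3\eta^{1/4}$. By (H1), this has probability at most $C\eta^{1/4}$.

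\emph{Early approach to the wall.} Suppose that $t\le t_k-\eta h$, and condition on the history up to $t$. Put $m=q+q^{\gamma+1}$. Then $\eta R\le2^{-m}$, and for large $q$ we have $4^{-i}\le\eta h$ whenever $i\ge2m/3$. By Eq.~\eqref{eq:sqrt}, the set $\mathcal I$ of indices $i\in[2m/3,m]$ with $\omega_i(t)\le6L$ has at least $m/6$ elements.

Let $\hat e$ be the unit vector along $X_t-\ph_t$. Survival requires $\hat e\cdot(X_{t+s}-X_t)\le\eta R+|\ph_{t+s}-\ph_t|$ for $s\le\eta h$. For $i\in\mathcal I$, the martingale part of the left-hand side must therefore stay below $C2^{-i}$ for $s\le4^{-i}$. This martingale is a time change of a standard Brownian motion $\beta$, with a clock that runs at a rate at least $c_0>0$. Survival thus implies, for a constant $L'$,
\[
z_i:=\frac{2^i}{\sqrt{c_0}}\,\beta(c_04^{-i})\le L'\qquad\text{for all }i\in\mathcal I .
\]

The $z_i$ are standard Gaussian variables. Their covariance matrix $2^{-|i-j|}$ has norm at most $3$. Hence $\sum_{i\in\mathcal I}(z_i-L')_+$ is a $\sqrt{3m}$-Lipschitz function of independent standard Gaussians, and its mean is at least $cm$. By Gaussian concentration it vanishes with probability at most $e^{-c'm}\le\eta^{c'}$. This proves Eq.~\eqref{eq:touch}. \qed

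\section{Proof of Theorem \ref{thm:det}}
\label{app:det}

The hypothesis gives $\max_k\Lambda_k\to1$. For small $R$ all blocks are good and $\Gamma_k\le C$, so the right-hand side of Eq.~\eqref{eq:master} is $O(R)$. For fixed $\ell$, Lemma~\ref{lem:mix} gives
\[
\Big|\sum_k\bar\xi_k[f_k]\Big|\le n\max_{\ell<k\le n-\ell}\big|\bar\xi_k^{\,\ell}[f_k]\big|+C\lambda^\ell+C\ell R^2 .
\]
It suffices to show that $\bar\xi_k^{\,\ell}=o(R^2)$ uniformly in $k$, and then to let $\ell\to\infty$.

On the window $[k-\ell,k+\ell]$, the path $\ph$ is within $o(R)$ of the constant path $\ph_{t_k}$. Let $\mathcal T$ and $\mathcal T'$ be the tubes around these two paths, and let $\xi$ and $\xi'$ be the corresponding loop integrals. The constant path is its own reverse, so $\int_{\mathcal T'}\xi'\,dQ=0$. On $\mathcal T\cap\mathcal T'$ we have $\xi-\xi'=o(R^2)$, because only the corners of the straight segments are displaced, and only by $o(R)$. By Lemma~\ref{lem:kernel}(i), both tubes have $Q$-measure between $c_\ell R^N$ and $CR^N$.

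Their symmetric difference has measure $o(R^N)$, uniformly in $k$. To see this, note that on this set $\max_t|X_t-\ph_{t_k}|=R\,[1+o(1)]$. Take any sequence $R\to0$, $k=k(R)$, along which $\ph_{t_k}$ converges. Start the process uniformly within distance $2R$ of $\ph_{t_k}$, and rescale lengths by $R$ and times by $h$. It converges in law to $y+B$, where $y$ is uniform in a ball and $B$ is an independent Brownian motion with constant covariance. For fixed $B$, the points $y$ with $\max_t|y+B_t|=1$ lie on the boundary of a convex set, which has zero volume. The claim follows.

Finally, the Cauchy--Schwarz inequality and Lemma~\ref{lem:mix}(ii) give
\[
\int_{\mathcal T}\xi\,dQ=\int_{\mathcal T\cap\mathcal T'}(\xi-\xi')\,dQ+\int_{\mathcal T\setminus\mathcal T'}\xi\,dQ-\int_{\mathcal T'\setminus\mathcal T}\xi'\,dQ=o(R^{N+2}).
\]
Dividing by $Q(\mathcal T)$ yields $\bar\xi_k^{\,\ell}=o(R^2)$. \qed

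\end{document}
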